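\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Split}{\textup{\texttt{Split}}}
\newcommand{\PivotTest}{\textup{\texttt{PivotTest}}}
\newcommand{\LazyTest}{\textup{\texttt{LazyTest}}}

\title{Strong Testability of Full Quartet Consistency:\\ A Short Proof by Random Pivots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A full quartet system prescribes a resolved topology for each four-set of $n$ taxa. Lin recently proved that tree-likeness of such a system can be tested with one-sided error from $O(\varepsilon^{-1}\log(2/\varepsilon))$ queries. We give a shorter, self-contained proof of this theorem, with the same explicit constants. The tester runs a truncated QuickSort-like procedure and compares random quartets with its predictions. Soundness rests on one inequality about three taxa, which holds however inconsistent the input is. The same tester has a non-adaptive form with $O(\varepsilon^{-3})$ queries. Evaluated lazily, it needs only $O(\varepsilon^{-1})$ adaptive queries, which is optimal and answers a question of Lin.
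\end{abstract}

\section{Introduction}

An unrooted phylogenetic tree is determined by the topologies that it induces on its four-leaf subsets~\cite{SS}. Topologies estimated one at a time, however, may fit no common tree. Property testing asks how many of them must be inspected to detect that a system is far from fitting one.

Lin~\cite{Lin} showed that the answer is nearly linear in the inverse distance and does not depend on the number of taxa. In that proof, taxa are assigned to the edges of a tree built on a small sample, and the difficulty is to control \emph{collisions}, in which two taxa receive the same edge. We show that when the assignment is made by random pivots, collisions are rare on \emph{every} input. The testing theorem then follows directly.

\subsection{The Model and Testing Framework}

Throughout, $X$ is a known set of $n\geq4$ taxa. A \emph{phylogenetic tree} on $A\subseteq X$ is an unrooted tree with leaf set $A$ whose other vertices have degree $3$. For $|A|=2$ it is a single edge. We identify trees that are isomorphic by a map fixing the leaves. The \emph{restriction} $T|_A$ is the subtree of $T$ spanned by $A$, with its degree-$2$ vertices suppressed. For a four-set $Y$, the internal edge of $T|_Y$ divides $Y$ into two pairs. This division is the \emph{topology} $Q_T(Y)$, written in the form $ab\mid cd$.

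\begin{defn}[Quartet systems and distance]
A \emph{full quartet system} $Q$ selects one of the three topologies $Q(Y)$ for each $Y\in\binom X4$. It is \emph{tree-like} if $Q=Q_T$ for a phylogenetic tree $T$ on $X$. It is \emph{$\varepsilon$-far} if it differs from every such $Q_T$ on at least $\varepsilon\binom n4$ four-sets.
\end{defn}

\begin{defn}[One-sided tester]
A \emph{query} reveals one value $Q(Y)$. A \emph{one-sided tester with error $\delta$} is a randomized algorithm that never rejects a tree-like system and accepts each $\varepsilon$-far system with probability at most $\delta$. It is \emph{non-adaptive} if it fixes all its queries before seeing an answer.
\end{defn}

Running times count a query, a random sample, or an operation on taxon labels as one step. We write $\lg$ for $\log_2$.

\subsection{Our Contributions}

\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item \emph{A short proof of Lin's theorem.}
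Theorem~\ref{thm:main} is the main theorem of~\cite{Lin}, constants included. Our tester grows one tree and makes one kind of check. The new ingredient is Lemma~\ref{lem:pivot}: under a suitable weighting of pairs by $1$ and $2$, a random pivot removes at least a third of the weight of its bucket on average.
\item \emph{Better query bounds from the same tester.}
Corollary~\ref{cor:nonadaptive} lowers the non-adaptive bound from $O(\varepsilon^{-4})$ to $O(\varepsilon^{-3})$. Theorem~\ref{thm:optimal} removes the logarithm from the adaptive bound, as asked in~\cite[Sect.~7]{Lin}. Neither result is needed for~(i).
\end{enumerate}

\begin{table}[ht]
\centering\small
\caption{Query bounds for testing tree-likeness with one-sided error $1/3$.}
\smallskip
\begin{tabular}{@{}lll@{}}
\toprule
Source & Adaptive & Non-adaptive\\
\midrule
Chang--Lin--Rossmanith~\cite{CLR} & & $O(n^3/\varepsilon)$\\
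Lin~\cite{Lin} & $O(\varepsilon^{-1}\log(2/\varepsilon))$ and $\Omega(\varepsilon^{-1})$ & $O(\varepsilon^{-4})$\\
This paper & $O(\varepsilon^{-1})$ & $O(\varepsilon^{-3})$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Work}

\paragraph{Testing full quartet systems.}
The problem originates with Chang, Lin, and Rossmanith~\cite{CLR}. To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is Lin's~\cite{Lin}. Lin's tester uses centroid search to learn a tree on a reference sample, and then a second tree that also contains the verification taxa. Two additional kinds of check tie these trees together. Collisions are counted in the second tree. As that tree depends on the verification quartets, a conditional symmetry argument is needed to turn the count into a probability.

We keep Lin's sample sizes and two of Lin's ideas: the input is compared with a tree on all of $X$ fixed by the sample, and taxa assigned to distinct edges have a determined topology in that tree. The centroid search, the second tree, the additional checks, the count of colliding leaves, and the conditioning argument are no longer needed.

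\paragraph{Reconstruction by random insertion.}
Our procedure $\Split$ is a variant of the insertion step of Brown and Truszkowski~\cite{BT}, who add taxa in random order through a ternary search tree. Emamjomeh-Zadeh and Kempe~\cite{EK} give related sorting-like algorithms for rooted triplets. These analyses assume a true tree, possibly observed through independent noise. A tester has no such tree to rely on.

\paragraph{Pivoting on inconsistent data.}
Ailon, Charikar, and Newman~\cite{ACN} analyze pivot algorithms by letting each member of a triple serve as the pivot. Ailon and Mohri~\cite{AM}, crediting Mannila, show that QuickSort makes $O(n\log n)$ expected comparisons on every tournament, and they also study a pruned version. Lemma~\ref{lem:pivot} is a quartet analogue of the balance property behind their bound. Stopping after $O(1/\varepsilon)$ pivots, and bounding what remains by a quadratic recurrence, are ideas from local correlation clustering~\cite{BGK,GKBT}.

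\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:tester} contains the whole proof of Lin's theorem. Section~\ref{sec:lazy} removes the logarithm, and Section~\ref{sec:conclusion} lists remaining questions.

\section{Preliminaries}
\label{sec:prelim}

Let $B$ be a phylogenetic tree on $A$, let $e$ be one of its edges, and let $x\notin A$. To \emph{attach $x$ to $e$} is to subdivide $e$ and join the new vertex to a new leaf $x$. The result is denoted by $B+_ex$. A tree on $A\cup\{x\}$ that restricts to $B$ equals $B+_ex$ for exactly one $e$, namely the edge formed when $x$ is deleted and its neighbor is suppressed. We also use that $(T|_A)|_Y=T|_Y$ for $Y\subseteq A$.

\section{An Explicit Tester from Random Pivots}
\label{sec:tester}

We grow a tree one leaf at a time, while every taxon not yet in the tree waits in a bucket on one of its edges. A random pivot leaves its bucket to become a leaf and divides the rest of that bucket in three. After $O(1/\varepsilon)$ pivots, most four-sets have no two taxa in one bucket. The tree predicts the topologies of these four-sets, and the tester checks a few of the predictions.

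\begin{thm}[{Lin~\cite[Theorem~2]{Lin}}]
\label{thm:main}
Let $n\geq4$, $0<\varepsilon<1$, and $m=\lceil(\ln6)/\varepsilon\rceil$. There is a polynomial-time adaptive one-sided tester for tree-likeness, with error $1/3$, that makes at most
\[
296m\lceil\lg(296m)\rceil+m=O(\varepsilon^{-1}\log(2/\varepsilon))
\]
queries.
\end{thm}

\subsection{Buckets and splitting}

Fix an arbitrary full quartet system $Q$ and two taxa $r,r'$. A \emph{state} consists of a phylogenetic tree $B$ on a set $A\supseteq\{r,r'\}$ in which each edge $e$ carries a \emph{bucket} $C_e$, a \emph{guide}, and a \emph{depth}. The buckets, which may be empty, partition $X\setminus A$. The guide of $e$ is a leaf $g$ such that $e$ lies on the path from $r$ to $g$. The initial state is the single edge $rr'$, with bucket $X\setminus\{r,r'\}$, guide $r'$, and depth $0$. All other states arise from it by repeating the following step.

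\paragraph{Procedure $\Split(z)$, for a pivot $z\in C_e$:}
\begin{enumerate}[leftmargin=*]
\item Let $g$ be the guide of $e$. Attach $z$ to $e$. This replaces $e$ by three \emph{children} $e_r,e_g,e_z$, which lead from the new vertex toward $r,g,z$. Their guides are $g,g,z$, respectively, and their depth is one more than that of $e$.
\item For each $x\in C_e\setminus\{z\}$, query $Q(\{r,g,z,x\})$. The answer pairs $x$ with some $v\in\{r,g,z\}$. Put $x$ in the bucket of $e_v$.
\end{enumerate}

A \emph{completion} of a state is a tree on $X$ obtained by splitting, in any order, until all buckets are empty. Two taxa \emph{collide} if they share a bucket. A four-set $Y$ is \emph{separated} if it contains no colliding pair. Its \emph{prediction} is then the topology on $Y$ obtained from $B$ by attaching each $y\in Y\setminus A$ to the edge whose bucket contains it.

\begin{lem}[Predictions]
\label{lem:predict}
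Let $H$ be a completion of a state.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item The prediction for every separated four-set $Y$ is $Q_H(Y)$.
\item If $Q=Q_T$, then $H=T$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The completion replaces each edge $e$ of $B$ by a tree whose leaves are the two ends of $e$ and the taxa of $C_e$. On restricting $H$ to $A\cup Y$, this piece keeps at most one taxon of $C_e$. It therefore reduces to $e$, or to $e$ with that taxon attached. So $H|_{A\cup Y}$ is the tree that defines the prediction.

(b) We show that every state satisfies $B=T|_A$, and $B+_ex=T|_{A\cup\{x\}}$ for all $e$ and $x\in C_e$. This holds initially, as there is only one tree on three leaves. Splitting at $z\in C_e$ produces $B'=B+_ez=T|_{A\cup\{z\}}$. For a remaining taxon $x$, write $T|_{A\cup\{z,x\}}=B'+_fx$. Deleting $z$ shows that $f$ is the old edge of $x$ if $x\notin C_e$, and is a child $e_v$ if $x\in C_e$. In the latter case $Q_T(\{r,g,z,x\})$ pairs $x$ with $v$, so $\Split$ sends $x$ to $f$.
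\end{proof}

\subsection{The tester}

\paragraph{Algorithm $\PivotTest(Q,\varepsilon)$:}
Set $s=144m$ and $D=2\lceil\lg(296m)\rceil$. Call an edge of the current tree \emph{open} if its depth is less than $D$.
\begin{enumerate}[leftmargin=*]
\item Draw $z_1,\ldots,z_s\in X$ and $Y_1,\ldots,Y_m\in\binom X4$, all uniformly and independently.
\item Begin with the initial state. In round $t=1,\ldots,s$, run $\Split(z_t)$ if $z_t$ is in the bucket of an open edge, and otherwise do nothing.
\item Query each $Y_i$ that is separated in the final state. Reject if some answer differs from its prediction, and accept otherwise.
\end{enumerate}

The destination of a taxon in a split does not depend on the other non-pivot taxa in its bucket. The tester therefore stores and moves only the taxa in
\[
U=\{z_1,\ldots,z_s\}\cup Y_1\cup\cdots\cup Y_m.
\]
In the analysis, $C_e$ always denotes the full bucket. Thus the states depend on $Q$ and the pivots alone, and are independent of $Y_1,\ldots,Y_m$.

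\subsection{The effect of one pivot}

Let $e$ have guide $g$, and let $x,y\in C_e$ be distinct. Write $x\to y$ if $Q(\{r,g,x,y\})=rx\mid yg$, and call $x,y$ \emph{tied} if this topology is $rg\mid xy$. Every untied pair is oriented in exactly one direction. In these terms, $\Split(z)$ sends $x$ to $e_r$ if $x\to z$, to $e_g$ if $z\to x$, and to $e_z$ if $x,z$ are tied.

If all pairs in a bucket are tied, no pivot parts any two of the other taxa, so breaking a tie must also count as progress. Give a pair in $C_e$ \emph{weight} $2$ if it is tied and $1$ otherwise. Let $w(e)$ be the total weight of the pairs in $C_e$, so that
\begin{equation}
\binom{|C_e|}{2}\leq w(e)\leq|C_e|^2.
\label{eq:weight}
\end{equation}

\begin{lem}[A pivot removes a third of the weight]
\label{lem:pivot}
Let $w_z(e)$ be the total weight of the three children of $e$ after $\Split(z)$. For every $Q$,
\[
\sum_{z\in C_e}w_z(e)\leq\frac23\,|C_e|\,w(e).
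\]
\end{lem}

\begin{proof}
Fix three taxa of $C_e$, and let $\sigma$ be the total weight of their three pairs. Take each of the three as the pivot and record the weight that the other two have after the split, which is $0$ if they enter different buckets. Let $\sigma'$ be the sum of the three recorded values. We claim that $\sigma'\leq\frac23\sigma$.
\begin{itemize}[leftmargin=*]
\item \emph{No tie} ($\sigma=3$). The taxa can be named so that $x\to z\to y$, and then $z$ records $0$. Under any of the three pivots the other two taxa keep the guide $g$ and stay untied. Hence $\sigma'\leq2$.
\item \emph{One or two ties} ($\sigma\geq4$). Two of the taxa are each tied to exactly one other member of the triple. Both record $0$, so $\sigma'\leq2$.
\item \emph{Three ties} ($\sigma=6$). A pivot $z$ sends the other two taxa $x,y$ to $e_z$, whose guide is $z$. They are tied there exactly when $Q(\{r,x,y,z\})$ pairs $r$ with $z$. This holds for just one of the three pivots, so $\sigma'=2+1+1=4$.
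\end{itemize}
Now sum over all triples in $C_e$. The values $\sigma'$ add up to $\sum_zw_z(e)$. The values $\sigma$ add up to at most $|C_e|\,w(e)$, since a pair lies in fewer than $|C_e|$ triples.
\end{proof}

\subsection{Collisions after many pivots}

Put $N=n(n-1)$. Let $W_d$ be the total weight of all edges of depth $d$ that ever appear in Step~2, and let $\Phi_t$ be the total weight of the open edges after $t$ rounds.

\begin{lem}[Collisions are rare on every input]
\label{lem:collision}
For $0\leq d\leq D$ and $0\leq t\leq s$,
\[
\E W_d\leq(2/3)^dN\qquad\text{and}\qquad\E\Phi_t\leq\frac{3N}{t+3}.
\]
Consequently, after $t$ rounds the expected number of colliding pairs in an independent uniform four-set is at most $36/(t+3)+1/(24m)$.
\end{lem}

\begin{proof}
Initially $W_0=\Phi_0\leq N$. Condition on the first $t$ rounds. In the next round, each taxon in the bucket of an open edge becomes the pivot with probability $1/n$.

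By Lemma~\ref{lem:pivot}, the expected weight created at depth $d+1$ in this round is at most $2/3$ of the expected weight split at depth $d$. No edge is split twice, so summing over the rounds gives $\E W_{d+1}\leq\frac23\E W_d$. This proves the first bound.

For the second, let all sums range over the open edges. By~\eqref{eq:weight} and the Cauchy--Schwarz inequality,
\[
\Phi_t^2\leq\Bigl(\sum_e|C_e|\sqrt{w(e)}\Bigr)^2
\leq\Bigl(\sum_e|C_e|\Bigr)\Bigl(\sum_e|C_e|\,w(e)\Bigr)
\leq(n-1)\sum_e|C_e|\,w(e).
\]
By Lemma~\ref{lem:pivot}, the conditional expectation of $\Phi_t-\Phi_{t+1}$ is thus at least
\[
\frac1{3n}\sum_e|C_e|\,w(e)\geq\frac{\Phi_t^2}{3N}.
\]
Since $\E[\Phi_t^2]\geq(\E\Phi_t)^2$, the numbers $\varphi_t=\E\Phi_t/(3N)$ satisfy $\varphi_{t+1}\leq\varphi_t-\varphi_t^2$ and $\varphi_0\leq1/3$. The function $u-u^2$ increases on $[0,1/2]$, so induction gives $\varphi_t\leq1/(t+3)$.

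Finally, at most $\Phi_t+W_D$ pairs collide after $t$ rounds, and a uniform four-set contains a given pair with probability $12/N$. The last claim follows because $12(2/3)^D\leq12\cdot2^{-D/2}\leq12/(296m)<1/(24m)$.
\end{proof}

\subsection{Correctness and query complexity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $Q$ is tree-like, all predictions are correct by Lemma~\ref{lem:predict}, and $\PivotTest$ accepts.

Let $Q$ be $\varepsilon$-far. Condition on the pivots, fix a completion $H$ of the final state, and let $p$ be the fraction of four-sets that are not separated. The set $F=\{Y:Q(Y)\neq Q_H(Y)\}$ has density at least $\varepsilon$, so the $Y_i$ all miss it with probability at most $e^{-\varepsilon m}\leq1/6$. Otherwise, the first $Y_i$ in $F$ is uniform on $F$, and so fails to be separated with probability at most $p/\varepsilon$. If it is separated, the tester rejects by Lemma~\ref{lem:predict}(a). Lemma~\ref{lem:collision} with $t=s$ gives $\E p\leq1/(4m)+1/(24m)=7/(24m)$. Therefore
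\begin{equation}
\Pr[\text{accept}]\leq\frac16+\frac{\E p}{\varepsilon}\leq\frac16+\frac7{24\ln6}<0.33.
\label{eq:sound}
\end{equation}

Each query in Step~2 moves one taxon of $U$ to the next depth, and no depth exceeds $D$. As $|U|\leq s+4m=148m$, the number of queries is at most
\[
148mD+m=296m\lceil\lg(296m)\rceil+m.
\]
All stored trees and lists have size $O(m)$, so the running time is polynomial in $1/\varepsilon$.
\end{proof}

For $0<\delta\leq1/3$, running $\lceil\log_3(1/\delta)\rceil$ independent copies and rejecting if any copy rejects reduces the error to $\delta$.

\begin{cor}[A cubic non-adaptive bound]
\label{cor:nonadaptive}
For $0<\varepsilon<1$ and $0<\delta\leq1/3$, tree-likeness has a polynomial-time non-adaptive one-sided tester with error $\delta$ and $O(\varepsilon^{-3}\log(1/\delta))$ queries.
\end{cor}

\begin{proof}
Every query in Step~2 consists of $r$ and three taxa of $U\cup\{r'\}$. For each copy of the tester, ask all such queries and all the $Y_i$ in advance. This takes at most $\binom{148m+1}{3}+m$ queries per copy.
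\end{proof}

\section{An Optimal Adaptive Tester}
\label{sec:lazy}

The logarithm in Theorem~\ref{thm:main} is the price of following every sampled taxon to its final bucket. Most verification quartets become separated early, after which most of this work has no effect on the decision. Omitting it gives the following bound.

\begin{thm}[Linear dependence on the inverse distance]
\label{thm:optimal}
For $0<\varepsilon<1$ and $0<\delta\leq1/3$, tree-likeness has a polynomial-time adaptive one-sided tester with error $\delta$ and $O(\varepsilon^{-1}\log(1/\delta))$ queries.
\end{thm}

Lin~\cite[Sect.~6.1]{Lin} proved that, for $0<\varepsilon,\delta\leq1/4$ and sufficiently large $n$, every tester with error $\delta$ needs $\Omega(\varepsilon^{-1}\log(1/\delta))$ queries. In this range Theorem~\ref{thm:optimal} is thus optimal up to a constant factor.

\subsection{Lazy evaluation}

The edges that appear in Step~2 of $\PivotTest$ form a \emph{history tree} under the child relation. An edge that has been split stays in the history tree together with its bucket. The bucket of a child is contained in that of its parent, and buckets of equal depth are disjoint.

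A \emph{test pair} is a two-element subset of some $Y_i$. An edge is \emph{relevant} if its bucket contains a test pair, so ancestors of relevant edges are relevant. At a given time, an edge is \emph{active} if it is a relevant edge of the current tree or an ancestor of one.

\paragraph{Algorithm $\LazyTest(Q,\varepsilon)$:}
Draw the samples as before, and handle each $z_t$ in turn as follows.
\begin{enumerate}[leftmargin=*]
\item Trace $z_t$ down from the root of the history tree. While the edge reached is active and has been split, use one query to pass to the child whose bucket contains $z_t$. Discard $z_t$ if it is $r$, $r'$, or the pivot of an edge met on the way.
\item If the trace ends at an active open edge, split that edge at $z_t$, moving only the taxa that belong to a test pair contained in its bucket.
\end{enumerate}
By induction on $t$, this performs exactly those splits of $\PivotTest$ that occur at relevant edges, and it keeps track of all relevant edges and their test pairs. In particular, the algorithm knows which edges are active.

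To check $Y_i$, consider the state $\Sigma_i$ obtained by performing only the splits whose bucket contains at least two taxa of $Y_i$. The algorithm knows the tree of $\Sigma_i$ and the positions of the taxa of $Y_i$ in it. It rejects if, for some $i$, the set $Y_i$ is separated in $\Sigma_i$ and $Q(Y_i)$ differs from the prediction there. Otherwise it accepts.

\subsection{Correctness and query complexity}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Splits in different buckets commute, so the final state of $\PivotTest$ can be reached from $\Sigma_i$. An edge of $\Sigma_i$ holding two taxa of $Y_i$ is never split on the way, by the definition of $\Sigma_i$. Hence $Y_i$ is separated in both states or in neither. If it is separated, Lemma~\ref{lem:predict}(a), applied to a common completion, shows that the two predictions agree. So $\LazyTest$ and $\PivotTest$ always make the same decision.

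We next bound the expected number of queries. The final checks cost at most $m$. Moving taxa costs at most two queries for each test pair and each edge whose bucket contains it. In expectation this is at most $2m(12/N)\sum_d\E W_d\leq72m$.

It remains to count the traces. For $0\leq t<s$, let $L_t$ be the number of test pairs that collide after $t$ rounds. Since $1/(24m)=6/s$, Lemma~\ref{lem:collision} gives $\E L_t\leq42m/(t+1)$. The bucket of an active edge contains one of these pairs. So there are at most $L_t$ active edges of each depth $d$, and each has $|C_e|\geq2$ and hence $|C_e|^2\leq4w(e)$. By Cauchy--Schwarz,
\[
\sum_{e\text{ active of depth }d}|C_e|\leq2\sqrt{L_tW_d}.
\]
Tracing $z_{t+1}$ costs at most one query for each active edge whose bucket contains it. This taxon is uniform and independent of the earlier pivots and of the $Y_i$. Applying Cauchy--Schwarz to the expectation, the trace costs on average at most
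\[
\frac2n\sum_d\sqrt{\E L_t\;\E W_d}
\leq2\sqrt{\frac{42m}{t+1}}\,\sum_{d\geq0}(2/3)^{d/2}
\leq72\sqrt{\frac m{t+1}}.
\]
The sum over $t<s$ is at most $144\sqrt{ms}=1728m$. The expected total is therefore below $2000m$.

Stop and accept whenever the algorithm is about to exceed $300\cdot2000m$ queries. Tree-like inputs are still always accepted. By Markov's inequality and~\eqref{eq:sound}, an $\varepsilon$-far input is accepted with probability at most $0.33+1/300=1/3$. The bookkeeping takes time polynomial in $m$, and independent repetition reduces the error to $\delta$.
\end{proof}

\section{Concluding Remarks and Future Work}
\label{sec:conclusion}

Random pivots disperse the taxa whether or not the quartet answers are consistent, so a tester need not certify the tree it builds before using it. This gives a short proof of Lin's theorem and, together with Lin's lower bound, determines the adaptive query complexity up to a constant factor.

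The non-adaptive complexity remains between $\Omega(\varepsilon^{-1})$ and $O(\varepsilon^{-3})$ for constant error. It would also be interesting to know whether the tree produced by random pivots approximates the distance to tree-likeness within a constant factor, as pivoting does for feedback arc sets in tournaments~\cite{ACN}.

\end{document}
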